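\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\newtheorem*{main}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{rw}{Related Work}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Open problem}
\numberwithin{equation}{section}

\newcommand\Set{\mathbf{Set}}
\newcommand\ca{\mathcal A}
\newcommand\ce{\mathcal E}
\newcommand\ck{\mathcal K}
\newcommand\cs{\mathcal S}
\newcommand\N{\mathbb N}
\newcommand\Wf{\mathrm{Wf}}
\newcommand\st{\operatorname{st}}
\newcommand\pr{\operatorname{pr}}
\newcommand\ex{\mathrm{ex}}
\newcommand\sn{\operatorname{sup}}
\newcommand\eps{\varepsilon}

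\begin{document}

\title{Do colimits yield well-founded trees?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a complete, locally cartesian closed pretopos every polynomial functor has a final coalgebra (an M-type). We prove that initial algebras (W-types) can be missing even if the pretopos is also cocomplete, is locally small and has enough projectives: the object of Brouwer ordinals need not exist. This gives an example of the kind asked for by van den Berg and De Marchi. More precisely, for every regular cardinal $\kappa$ we construct such a pretopos in which a signature with a constant has a W-type iff all its arities are smaller than $\kappa$, whereas its initial chain converges iff all its arities are finite.
\end{abstract}

\maketitle

\section{Introduction}

Every morphism of a locally cartesian closed category defines a polynomial endofunctor. Its initial algebra is called a \emph{W-type} and its final coalgebra an \emph{M-type}. In $\Set$ these consist of the well-founded trees and of all trees of the given shape. The basic examples come from \emph{signatures}, that is, families of sets $\Sigma=(B_a)_{a\in A}$. In a complete and cocomplete category a signature defines the functor
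$$
F_\Sigma X=\coprod_{a\in A}X^{B_a}.
$$
The cardinality of $B_a$ is the \emph{arity} of $a$, symbols of arity $0$ are \emph{constants}, and $\Sigma$ is \emph{$\kappa$-ary} if all arities are smaller than $\kappa$. For instance, the initial algebra of $X\mapsto 1+X+X^{\N}$ is the object of \emph{Brouwer ordinals}.

A locally cartesian closed pretopos with W-types has M-types \cite{AAG,BD}. Van den Berg and De Marchi left open whether there is any relevant example with a natural numbers object and M-types but without W-types; in their words, a coinductive pretopos which is not a predicative topos (see Section~2 of the arXiv version of \cite{BD}). Relevance is not a formal notion, so we treat the following precise form of the question. Let us call a locally small, complete and cocomplete, locally cartesian closed pretopos a \emph{bicomplete $\Pi$-pretopos}. Such a category has all M-types, since they are limits of $\omega^{\mathrm{op}}$-chains. Must it have W-types?

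Several mild additional hypotheses make the answer affirmative. If there is a generating set, we have a Grothendieck topos. If there is a subobject classifier, then \cite{MP} applies. It is even sufficient that the category be wellpowered, by the Initial Algebra Theorem of \cite{TAKR,AMM}. Nevertheless, the answer is negative, and W-types can cease to exist at any prescribed regular arity.

\begin{main}
Let $\kappa$ be an infinite regular cardinal or $\infty$. There is a bicomplete $\Pi$-pretopos $\ce_\kappa$, with enough projectives and with projectives closed under finite limits, such that for every signature $\Sigma$ with a constant
\begin{enumerate}
\item[(a)] $F_\Sigma$ has an initial algebra in $\ce_\kappa$ iff $\Sigma$ is $\kappa$-ary, and
\item[(b)] the initial chain of $F_\Sigma$ converges in $\ce_\kappa$ iff $\Sigma$ is finitary.
\end{enumerate}
\end{main}

Every signature counts as $\infty$-ary. Signatures without constants are of no interest here, since then $F_\Sigma0=0$. The behaviour of the remaining ones in $\ce_\kappa$ is as follows.

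\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|c|c|c|}
\hline
 & finitary & $\kappa$-ary, not finitary & not $\kappa$-ary\\
\hline
M-type exists & yes & yes & yes\\
\hline
W-type exists & yes & yes & no\\
\hline
initial chain converges & yes & no & no\\
\hline
\end{tabular}
\end{center}

Thus $\ce_\omega$ has no Brouwer ordinals. In $\ce_{\omega_1}$ they exist but are not reached by transfinite iteration, and there is no W-type of $\omega_1$-branching trees. We also show that (a) cannot hold for a singular cardinal in any bicomplete $\Pi$-pretopos.

All of this is proved in ZFC. Forcing is used in the definition of $\ce_\kappa$, but the results are not consistency statements. The category $\ce_\kappa$ is the exact completion of a category of external sets, in the sense of nonstandard analysis. Its morphisms are represented by ordinary functions, which keeps it locally small. Its objects have elements in all generic extensions of the universe, where countable trees of arbitrarily large rank are found. A W-type of too large an arity would produce there an analytic set of well-founded trees with unbounded countable ranks, and no such set exists.

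\begin{rw}
The construction of initial algebras by iteration \cite{A}, including its recent constructive version \cite{B3}, assumes that the functor preserves colimits of suitable chains. Our results show that local cartesian closedness does not provide this even for $X\mapsto X^{\N}$. Weak formal systems yield countable pretoposes without W-types, but a nondegenerate countable pretopos has no infinite copowers of $1$. Complete and cocomplete pretoposes that are not wellpowered were found among categories of small presheaves by Ad\'amek and Rosick\'y \cite{AR}. There limits and colimits are pointwise, so the initial chain of every $F_\Sigma$ converges.

The method of obtaining locally cartesian closed pretoposes as exact completions of infinitary extensive categories is that of \cite{R,CR,AR}, and W-types in exact completions were studied by van den Berg \cite{B1}. Our category of external sets is modelled on the category of filters and germs \cite{Bl}, used by Moerdijk for nonstandard arithmetic \cite{M}. The final step of our argument adapts the classical proof, via boundedness, of L\'opez-Escobar's theorem that well-orders are not definable in infinitary logic \cite{L}.
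\end{rw}

\section{The category of external sets}

We fix $\kappa$ as in the Main Theorem. The universe of sets is denoted by $V$, and a \emph{generic extension} is an extension $V[G]$ by set forcing. To say that something holds in all generic extensions means that it is forced by every poset, which is a first-order statement in $V$. Generic extensions have the same ordinals as $V$, and every given set is countable in one of them. Sets, functions, families and signatures lie in $V$ unless stated otherwise, and $D^I$ denotes the set of functions $I\to D$ lying in $V$.

\begin{definition}
A \emph{point} in $V[G]$ is a small cofiltered diagram $p=(I_j)$, belonging to $V[G]$, whose objects are nonempty sets of $V$ and whose connecting maps are functions of $V$. For every set $D$ of $V$ we put
$$
D_p=\operatorname{colim}_j D^{I_j}.
$$
The phrase ``for all points'' refers to all points in all generic extensions.
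\end{definition}

\begin{remark}\label{points}
(1) The assignment $D\mapsto D_p$ is a functor from the sets of $V$ to those of $V[G]$. It preserves finite limits, being a filtered colimit of hom-functors, and $\emptyset_p=\emptyset$. We write $f(x)$ for $f_p(x)$, identify $(D\times E)_p$ with $D_p\times E_p$, and regard $D'_p$ as a subset of $D_p$ when $D'\subseteq D$. The functor preserves preimages and disjointness of subsets. Functions agreeing on $D'$ agree on $D'_p$.

(2) The functions $1\to D$ embed $D$ into $D_p$. The elements so obtained are called \emph{standard}.

(3) Let $I$ be a set, and let $\Phi\in V[G]$ be a downward directed collection of nonempty subsets of $I$, each lying in $V$. Then $\Phi$ is a point $p$, and the inclusion maps represent one \emph{generic element} $x\in I_p$. For $D\neq\emptyset$ every element of $D_p$ has the form $f(x)$ with $f\colon I\to D$ in $V$. It equals the standard element $d$ iff $f$ is constant with value $d$ on some member of $\Phi$.

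(4) Let $\lambda$ be a limit ordinal and $\cs$ the category of all sets in $V_\lambda$ and all functions of $V$ between them. Let $M\colon\cs\to\Set$ be a functor in $V[G]$ preserving finite limits, with $M\emptyset=\emptyset$. Its category of elements is cofiltered and thus defines a point $p$. By the Yoneda Lemma, $MD\cong D_p$ naturally in $D\in\cs$.
\end{remark}

\begin{notation}\label{trees}
Given a signature $\Sigma=(B_a)_{a\in A}$, put $B=\bigcup_aB_a$ and $L=A+\{\bot\}$. Let $S$ be the set of finite words over $B$, with the empty word $\eps$. A \emph{labelling} is a function $t\colon S\to L$ in a generic extension. The labellings lying in $V$ form the set $\Lambda=L^S$. For $s\in S$ put $t_s(s')=t(ss')$. The words $s$ with $t(s)\ne\bot$ are the \emph{nodes} of $t$. We call $t$ a \emph{tree} if $\eps$ is a node, and $sb$ is a node precisely when $s$ is a node and $b\in B_{t(s)}$.

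For $a\in A$ and labellings $t^b$ $(b\in B_a)$, let $\sn_a(t^b)$ be the labelling $t$ with $t(\eps)=a$, with $t_b=t^b$ for $b\in B_a$, and with $t_b$ constantly $\bot$ for all other $b$. For a set $C$ of labellings in $V[G]$, let $\Theta C$ consist of all $\sn_a(t^b)$ with $a\in A$ and $(t^b)\in V[G]$ a family in $C$. Thus $t\in\Theta C$ iff
\begin{equation}\label{theta}
\bigvee_{a\in A}\Big(t(\eps)=a\ \wedge\bigwedge_{b\in B_a}t_b\in C\ \wedge\bigwedge_{b\in B\setminus B_a}\bigwedge_{s\in S}t(bs)=\bot\Big).
\end{equation}
In every generic extension we have the increasing chain given by $\Wf_0=\emptyset$, $\Wf_{\alpha+1}=\Theta\Wf_\alpha$ and unions at limit ordinals. Its union $\Wf$ is the set of well-founded trees, and a tree lies in $\Wf_{\alpha+1}$ iff it is well-founded and its root has rank at most $\alpha$.

By \eqref{theta} and induction on $\alpha$, for $t\in V$ the statement $t\in\Wf_\alpha$ does not depend on the extension. Hence
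$$
W=\Wf\cap V\subseteq\Lambda
$$
is the set of well-founded trees of $V$. With the operations $\sn_a$ it is the initial $F_\Sigma$-algebra in $\Set$.

Every $x\in\Lambda_p$ has coordinates $x(s)\in L_p$ for $s\in S$. If all of them are standard, they form a labelling $\st(x)$, the \emph{standard part} of $x$. It need not lie in $V$. A formula such as $\st(x)\in C$ includes the assertion that $\st(x)$ is defined.
\end{notation}

\begin{definition}\label{external}
An \emph{external subset} $\varphi$ of a set $D$ assigns to every point $p$ a subset $\varphi_p\subseteq D_p$. External subsets are generated by the following rules.
\begin{enumerate}
\item[(E1)] For $D'\subseteq D$, the assignment $p\mapsto D'_p$ is external.
\item[(E2)] Complements of external subsets are external.
\item[(E3)] Unions of families of external subsets of $D$, indexed by a set, are external.
\item[(E4)] Images and preimages of external subsets under functions are external.
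\item[(E5)] If $\kappa\neq\omega$, then for every $\kappa$-ary signature the assignment $p\mapsto\{x\in\Lambda_p:\st(x)\in\Wf\}$ is an external subset of its set $\Lambda$.
\end{enumerate}
All operations are performed separately at each point.
\end{definition}

Formally, $\varphi$ is given by a \emph{code}, a well-founded tree in $V$ recording the rules applied, and $\varphi_p$ is computed from the code by recursion. By (E1)--(E4), we can define external subsets by formulas with finitely many free variables, using equations, previously defined external subsets, negation, conjunctions and disjunctions indexed by sets, and quantifiers over the sets $D_p$.

\begin{definition}
The category $\ck_\kappa$ has as objects $X$ the pairs consisting of a nonempty set $|X|$, the \emph{carrier}, and an external subset $p\mapsto X_p$ of it. A morphism $X\to Y$ is represented by a function $|X|\to|Y|$ which maps $X_p$ into $Y_p$ for all points $p$. Two such functions represent the same morphism if they agree on $X_p$ for all points $p$.
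\end{definition}

\begin{prop}\label{lext}
$\ck_\kappa$ is locally small and has finite limits. It has small coproducts, and they are disjoint and universal.
\end{prop}

\begin{proof}
(1) Each hom-set is a quotient of a subset of $|Y|^{|X|}$. The set $1$ with its full external subset is terminal. The pullback of $f\colon X\to Z$ and $g\colon Y\to Z$ has the carrier $|X|\times|Y|$ and the external subset
$$
\{(x,y)\in X_p\times Y_p: f(x)=g(y)\}.
$$
The universal property is verified by pairing representatives.

(2) Given objects $X_i$ $(i\in I)$, put $|X|=1+\coprod_i|X_i|$, with injections $j_i$, and let $X_p$ be the union of the sets $j_i[(X_i)_p]$. The summand $1$ only serves to keep the carrier nonempty. For morphisms $X_i\to Y$ choose representatives, and combine them into a function $|X|\to|Y|$ with an arbitrary value on $1$. It represents a factorization through $X$. This factorization is unique since the $j_i$ are jointly surjective at every point. So $X=\coprod_iX_i$. Likewise, an object which is empty at all points is initial. At every point the maps $j_i$ are injective and have disjoint images, hence coproducts are disjoint.

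(3) Let $f\colon Y\to X$ be a morphism. Since the function $j_i$ has a retraction, $X_i$ is isomorphic to the object with the carrier $|X|$ and the external subset $j_i[(X_i)_p]$. Therefore the pullback of $j_i$ along $f$ is the object $Y_i$ with the carrier $|Y|$ and
$$
(Y_i)_p=\{y\in Y_p: f(y)\in j_i[(X_i)_p]\}.
$$
The sets $D_i=f^{-1}(j_i[\,|X_i|\,])\subseteq|Y|$ are pairwise disjoint. Choose a function $g\colon|Y|\to|\coprod_iY_i|$ which agrees on $D_i$ with the $i$-th injection. At every point, $Y_p$ is the union of the sets $(Y_i)_p\subseteq(D_i)_p$, and $g$ agrees on $(Y_i)_p$ with the $i$-th injection. Thus $g$ represents an inverse of the canonical morphism $\coprod_iY_i\to Y$.
\end{proof}

We write $\Delta I$ for the coproduct of $I$ copies of $1$. For $I\neq\emptyset$ we take it to have the carrier $I$, with $(\Delta I)_p$ the set of standard elements.

Recall that a \emph{weak dependent product} of $g\colon Z\to Y$ along $f\colon Y\to X$ consists of morphisms $P\to X$ and $e\colon P\times_XY\to Z$, the latter over $Y$, with the following property. For all $P'\to X$ and $e'\colon P'\times_XY\to Z$ over $Y$, there is $u\colon P'\to P$ over $X$ with $e'=e\cdot(u\times_XY)$.

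\begin{prop}\label{wdp}
$\ck_\kappa$ has weak dependent products.
\end{prop}

\begin{proof}
Put $|P|=|X|\times|Z|^{|Y|}$, and let $\operatorname{ev}\colon|Z|^{|Y|}\times|Y|\to|Z|$ be the evaluation. Let $P_p$ consist of the pairs $(x,h)$ with $x\in X_p$ such that every $y\in Y_p$ with $f(y)=x$ satisfies
$$
\operatorname{ev}(h,y)\in Z_p\quad\text{and}\quad g(\operatorname{ev}(h,y))=y.
$$
This is an external subset. The first projection represents a morphism $P\to X$, and $(x,h,y)\mapsto\operatorname{ev}(h,y)$ represents $e$.

Given $w\colon P'\to X$ and $e'$, represent $e'$ by a function $|P'|\times|Y|\to|Z|$, and let $k\colon|P'|\to|Z|^{|Y|}$ be its transpose. The equation $\operatorname{ev}\cdot(k\times\operatorname{id})=e'$ holds at every point. Hence $\langle w,k\rangle$ maps $P'_p$ into $P_p$ and represents the required $u$.
\end{proof}

\section{$\ce_\kappa$ is a bicomplete $\Pi$-pretopos}

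Recall the exact completion $\ck_{\ex}$ of a finitely complete category $\ck$. Its objects are the pseudo-equivalence relations $X_1\rightrightarrows X_0$ in $\ck$, that is, parallel pairs admitting morphisms that witness reflexivity, symmetry and transitivity. A morphism into $Y_1\rightrightarrows Y_0$ is represented by a morphism $X_0\to Y_0$ for which a compatible morphism $X_1\to Y_1$ exists. Two representatives are identified if they jointly factorize through $Y_1\rightrightarrows Y_0$. Regular epimorphisms are called \emph{covers}, and projectivity refers to them.

\begin{theorem}\label{known}
Let $\ck$ be finitely complete.

{\rm(1) (\cite{CC,C})} The category $\ck_{\ex}$ is exact and contains $\ck$ as a full subcategory closed under finite limits. Up to isomorphism, the objects of $\ck$ are precisely the projectives, and every object is covered by one of them.

{\rm(2) (\cite{CR}, see also \cite{E})} If $\ck$ has weak dependent products, then $\ck_{\ex}$ is locally cartesian closed.
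\end{theorem}

\begin{definition}
We put $\ce_\kappa=(\ck_\kappa)_{\ex}$.
\end{definition}

\begin{theorem}\label{pretopos}
$\ce_\kappa$ is a bicomplete $\Pi$-pretopos, and the embedding of $\ck_\kappa$ preserves coproducts.
\end{theorem}

\begin{proof}
(1) The category is exact and locally cartesian closed by Theorem~\ref{known} and Proposition~\ref{wdp}. Its hom-sets are quotients of subsets of hom-sets of $\ck_\kappa$, so it is locally small.

(2) Let $X^i_1\rightrightarrows X^i_0$ $(i\in I)$ be pseudo-equivalence relations. Then so is $\coprod_iX^i_1\rightrightarrows\coprod_iX^i_0$. Indeed, by Proposition~\ref{lext} the pullback occurring in the transitivity condition is the coproduct of the individual pullbacks. Morphisms with this domain, as well as their identifications, are given componentwise. So we have obtained a coproduct $X=\coprod_iX^i$, and the embedding preserves coproducts.

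By local cartesian closedness, coproducts are universal and $0$ is strict. For $i\ne j$ the object $X^i\times_XX^j$ has a morphism into the intersection of two distinct injections $1\to\Delta I$, hence it is initial. Universality now gives $X^i\cong\coprod_jX^i\times_XX^j\cong X^i\times_XX^i$, the isomorphism being the first projection. So the injections are monic. Thus coproducts are disjoint, and $\ce_\kappa$ is a pretopos.

(3) Consequently, unions of sets of subobjects exist and are stable under pullback. Given a parallel pair with codomain $Y$, let $R$ be the least reflexive and symmetric relation on $Y$ containing its image. The union of the relational powers $R^n$ is then the least equivalence relation containing $R$. Its quotient is a coequalizer of the pair. So $\ce_\kappa$ is cocomplete.

(4) By (2), the slice $\ce_\kappa/\Delta I$ is equivalent to $\ce_\kappa^I$, and pulling back along $\Delta I\to1$ corresponds to the diagonal functor. This has a right adjoint, so $I$-indexed products exist.
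\end{proof}

\begin{corollary}\label{mtypes}
$\ce_\kappa$ has a natural numbers object and all M-types.
\end{corollary}

Indeed, $\Delta\N$ is a natural numbers object. A polynomial functor $F$ is a composite of two right adjoints and the forgetful functor of a slice, so it preserves connected limits. Hence the limit of $1\leftarrow F1\leftarrow FF1\leftarrow\cdots$ is a final coalgebra. Observe that $F_\Sigma$ is the polynomial functor of $\coprod_a\Delta B_a\to\Delta A$.

\begin{remark}\label{power}
A morphism of $\ce_\kappa$ is a cover iff every morphism from an object of $\ck_\kappa$ into its codomain lifts along it.

For $Q\in\ck_\kappa$ and a set $J$, let $Q^{[J]}\in\ck_\kappa$ have the carrier $|Q|^J$ and the external subset
$$
\{y: y_j\in Q_p\text{ for all }j\in J\},\qquad\text{where }y_j=\pr_j(y).
$$
Every $J$-indexed family of morphisms $P\to Q$ in $\ck_\kappa$ factorizes through the projections $\pr_j\colon Q^{[J]}\to Q$, as we see by choosing representatives. The factorization is not unique in general. It follows that for every cover $e\colon Q\to X$ the morphism $\langle e\cdot\pr_j\rangle\colon Q^{[J]}\to X^J$ is a cover.
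\end{remark}

\section{W-types of small arity exist}

From now on $\Sigma$ is a signature with a constant, so that $W\neq\emptyset$. An \emph{algebra} is an $F_\Sigma$-algebra in $\ce_\kappa$, that is, an object $X$ with operations $\xi_a\colon X^{B_a}\to X$.

\begin{remark}\label{freyd}
The algebras for an endofunctor of a complete, locally small category form a complete, locally small category. By Freyd's theorem \cite[V.6]{ML}, an initial algebra therefore exists as soon as a weakly initial one does.
\end{remark}

\begin{notation}\label{T}
We denote by $T$ the power $(\Delta L)^S$ in $\ce_\kappa$. It is an algebra: the $s$-component of $\tau_a\colon T^{B_a}\to T$ is the constant $a$ if $s=\eps$, it is $\pr_{s'}\cdot\pr_b$ if $s=bs'$ with $b\in B_a$, and it is the constant $\bot$ otherwise.

For $Q\in\ck_\kappa$, a morphism $q\colon Q\to T$ is a family of morphisms $q^s\colon Q\to\Delta L$ of $\ck_\kappa$. For $x\in Q_p$ we call the labelling $s\mapsto q^s(x)$ the \emph{value} of $q$ at $x$, and denote it by $q(x)$. Given morphisms $q_b\colon Q\to T$ $(b\in B_a)$, we have
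\begin{equation}\label{value}
(\tau_a\cdot\langle q_b\rangle)(x)=\sn_a(q_b(x)).
\end{equation}
\end{notation}

\begin{remark}\label{decompose}
Let $x\in W_p$ satisfy $\st(x)\in\Wf$, and put $a=x(\eps)$. The function $\sn_a\colon W^{B_a}\to W$ is a bijection onto the preimage of $\{a\}$ under $w\mapsto w(\eps)$. By Remark~\ref{points}(1), we have $x=\sn_a(y)$ for a unique $y\in(W^{B_a})_p$. Comparing coordinates, we get $\st(y_b)=\st(x)_b$ for all $b\in B_a$. These trees have smaller rank than $\st(x)$, so we can argue by induction on the rank of the standard part.
\end{remark}

Let $X$ be an algebra and $e\colon Q\to X$ a cover with $Q\in\ck_\kappa$. Since $Q^{[B_a]}$ is projective, we can choose functions $\sigma_a\colon|Q|^{B_a}\to|Q|$ representing morphisms $Q^{[B_a]}\to Q$ with
\begin{equation}\label{sigma}
e\cdot\sigma_a=\xi_a\cdot\langle e\cdot\pr_b\rangle.
\end{equation}
They make $|Q|$ an $F_\Sigma$-algebra in $\Set$. Let $r\colon W\to|Q|$ be the unique homomorphism, so that
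\begin{equation}\label{rec}
r\cdot\sn_a=\sigma_a\cdot r^{B_a}.
\end{equation}

\begin{lemma}\label{recursion}
Let $p$ be a point and let $x\in W_p$ satisfy $\st(x)\in\Wf$. Then $r(x)\in Q_p$. For every homomorphism $h\colon X\to T$, the value of $h\cdot e$ at $r(x)$ is $\st(x)$.
\end{lemma}

\begin{proof}
We use induction on the rank of $\st(x)$. Write $x=\sn_a(y)$ as in Remark~\ref{decompose} and put $z=r^{B_a}(y)$. By the induction hypothesis $z_b=r(y_b)$ lies in $Q_p$ for every $b\in B_a$. This means that $z\in(Q^{[B_a]})_p$. By \eqref{rec} we conclude that $r(x)=\sigma_a(z)\in Q_p$.

From \eqref{sigma} we get $h\cdot e\cdot\sigma_a=\tau_a\cdot\langle h\cdot e\cdot\pr_b\rangle$. Evaluate this at $z$. By \eqref{value} and the induction hypothesis, the value is $\sn_a(\st(y_b))=\st(x)$.
\end{proof}

\begin{theorem}\label{exist}
If $\Sigma$ is $\kappa$-ary, then $F_\Sigma$ has an initial algebra in $\ce_\kappa$. If $\Sigma$ is finitary, the initial chain converges at $\omega$.
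\end{theorem}

\begin{proof}
In a cartesian closed category finite powers preserve colimits of $\omega$-chains. This proves the second statement, and with it the case $\kappa=\omega$. Let $\kappa\ne\omega$. By (E5) we have objects $N$ and $R$ of $\ck_\kappa$, with the carriers $W$ and $W\times W$, given by
\begin{align*}
N_p&=\{x\in W_p:\st(x)\in\Wf\},\\
R_p&=\{(x,x')\in N_p\times N_p: x(s)=x'(s)\text{ for all }s\in S\}.
\end{align*}
The coordinates define a morphism $\st\colon N\to T$. Let $\overline N\rightarrowtail T$ be its image. We prove that $\overline N$ is a weakly initial algebra, which is sufficient by Remark~\ref{freyd}.

(1) The function $\sn_a$ represents a morphism $N^{[B_a]}\to N$ satisfying $\st\cdot\sn_a=\tau_a\cdot\langle\st\cdot\pr_b\rangle$. Since $N^{[B_a]}\to\overline N^{B_a}$ is a cover by Remark~\ref{power}, $\overline N$ is a subalgebra of $T$.

(2) Let $X$ be an algebra, and choose $e$, $\sigma_a$ and $r$ as above. By Lemma~\ref{recursion}, $r$ represents a morphism $N\to Q$. We claim that $e\cdot r$ merges the two projections $R\to N$.

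Choose a cover $\langle d_1,d_2\rangle\colon Q'\to Q\times_XQ$ with $Q'\in\ck_\kappa$. Let $Z_a\in\ck_\kappa$ have the carrier $|Q|^{B_a}\times|Q|^{B_a}\times|Q'|^{B_a}$, with $(u,v,z)\in(Z_a)_p$ iff
$$
z_b\in Q'_p,\quad d_1(z_b)=u_b\quad\text{and}\quad d_2(z_b)=v_b\qquad\text{for all }b\in B_a.
$$
The first two projections represent morphisms $\pi_1,\pi_2\colon Z_a\to Q^{[B_a]}$. From $e\cdot d_1=e\cdot d_2$ and \eqref{sigma} we get $e\cdot\sigma_a\cdot\pi_1=e\cdot\sigma_a\cdot\pi_2$. Hence there is a morphism $\sigma'_a\colon Z_a\to Q'$ with $d_i\cdot\sigma'_a=\sigma_a\cdot\pi_i$ for $i=1,2$. Choose a function representing it. Define $r'\colon W\times W\to|Q'|$ by recursion: it takes a fixed value on pairs with different root labels, and
$$
r'\big(\sn_a(w^b),\sn_a(\tilde w^b)\big)=\sigma'_a\big((r(w^b))_b,\ (r(\tilde w^b))_b,\ (r'(w^b,\tilde w^b))_b\big).
$$
We show that every $(x,x')\in R_p$ satisfies
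$$
r'(x,x')\in Q'_p,\quad d_1(r'(x,x'))=r(x)\quad\text{and}\quad d_2(r'(x,x'))=r(x'),
$$
using induction on the rank of $\st(x)=\st(x')$. Write $x=\sn_a(y)$ and $x'=\sn_a(y')$. The recursion equation is an equation between functions of $V$, so it holds at $p$. It gives $r'(x,x')=\sigma'_a(u,v,z)$, where $u=r^{B_a}(y)$, $v=r^{B_a}(y')$, and $z_b=r'(y_b,y'_b)$ for all $b\in B_a$. By the induction hypothesis $(u,v,z)\in(Z_a)_p$. So $r'(x,x')$ lies in $Q'_p$, and its images under $d_1$ and $d_2$ are $\sigma_a(u)=r(x)$ and $\sigma_a(v)=r(x')$.

Thus $r'$ represents a morphism $R\to Q'$, and the claim follows from $e\cdot d_1=e\cdot d_2$.

(3) Every pair of morphisms $P\to N$ of $\ck_\kappa$ merged by $\st$ factorizes through $R$. So $R$ covers the kernel pair of $\st$, and by (2) the morphism $e\cdot r$ induces a morphism $f\colon\overline N\to X$. By \eqref{rec} and \eqref{sigma} we have
$$
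e\cdot r\cdot\sn_a=\xi_a\cdot\langle e\cdot r\cdot\pr_b\rangle\colon N^{[B_a]}\to X.
$$
This is the homomorphism equation for $f$ and $a$, composed with the cover $N^{[B_a]}\to\overline N^{B_a}$. Hence $f$ is a homomorphism.
\end{proof}

\section{The initial chain seldom converges}

We need a supply of subobjects of $T$, and a supply of trees of large rank. The former come from the sets known in set theory as $\infty$-Borel.

\begin{definition}
A \emph{coded class} $C$ is given by an expression in $V$ built from the conditions $t(s)=l$, for $s\in S$ and $l\in L$, by negations and by conjunctions and disjunctions indexed by sets. In every generic extension it defines a set of labellings, also denoted by $C$.
\end{definition}

\begin{example}
If $C$ is coded, so is $\{t:t_s\in C\}$ for every word $s$. By \eqref{theta}, $\Theta C$ is then coded. Hence $\Wf_\alpha$ is coded for every ordinal $\alpha$.
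\end{example}

We say that $h\colon X\to T$ \emph{takes values in} $C$ if, for every morphism $e\colon Q\to X$ with $Q\in\ck_\kappa$, all values of $h\cdot e$ at all points lie in $C$.

\begin{lemma}\label{coded}
For every coded class $C$ there is a subobject $[C]$ of $T$ such that a morphism $h\colon X\to T$ factorizes through $[C]$ iff it takes values in $C$. In that case $\tau\cdot F_\Sigma h$ factorizes through $[\Theta C]$.
\end{lemma}

\begin{proof}
The sets $\{x\in\Lambda_p:\st(x)\in C\}$ form an external subset of $\Lambda$: take the condition $\bigwedge_s\bigvee_lx(s)=l$ together with the expression for $C$. Let $\widehat C$ be the resulting object of $\ck_\kappa$, and let $[C]$ be the image of the morphism $\st\colon\widehat C\to T$ given by the coordinates.

If $h$ factorizes through $[C]$, then each $h\cdot e$ lifts to $\widehat C$ by projectivity, so its values lie in $C$. Conversely, let $h$ take values in $C$ and let $e\colon Q\to X$ be a cover with $Q\in\ck_\kappa$. Represent the components of $h\cdot e$ by functions $|Q|\to L$ and combine them into a function $k\colon|Q|\to\Lambda$. For $x\in Q_p$ the standard part of $k(x)$ is the value of $h\cdot e$ at $x$. So $k$ represents a morphism $Q\to\widehat C$ with $\st\cdot k=h\cdot e$, and the image of $h$ lies in $[C]$.

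Finally, each $\tau_a\cdot h^{B_a}$ takes values in $\Theta C$ by \eqref{value}. So all components of $\tau\cdot F_\Sigma h$ factorize through $[\Theta C]$.
\end{proof}

The points in the next lemma are chosen to add no new trees of small arity. This will be needed in Section~\ref{last}. For a second signature $\Sigma'$ we use primed versions of Notation~\ref{trees}.

\begin{definition}
Let $\ca$ be a set of signatures. A point $p$ is \emph{$\ca$-tame} if, for all $\Sigma'\in\ca$ and $y\in\Lambda'_p$ such that $\st(y)$ is defined and is a tree, this tree lies in $V$.
\end{definition}

\begin{lemma}\label{generic}
Let $\nu$ be an infinite regular cardinal, and let $\Sigma$ have a symbol of arity at least $\nu$. Let $\ca$ be a set of $\nu$-ary signatures, empty if $\nu=\omega$. There is a cardinal $\mu$ with the following property. In every generic extension in which $\mu$ is countable, for every countable ordinal $\alpha$ there are an $\ca$-tame point $p$ and an element $x\in W_p$ with
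$$
\st(x)\in\Wf\setminus\Wf_\alpha.
$$
\end{lemma}

\begin{proof}
Fix a constant $c$ and a symbol $a$ such that $J=B_a$ has at least $\nu$ elements. Let $\mu$ be at least the cardinality of $J$ and at least the number of pairs $(\Sigma',f)$, where $\Sigma'\in\ca$ and $f\colon W\to\Lambda'$ is a function of $V$. Let $\mu$ and $\alpha$ be countable in $V[G]$. We can assume $\alpha>0$.

(1) Let $g\colon J\to\alpha$ be a function in $V[G]$. Denote by $U^g$ the set of words $b_1\cdots b_n$ over $J$, $n\geq0$, with $g(b_1)>\dots>g(b_n)$. Define a labelling $t^g$ as follows. The words of $U^g$ have the label $a$. The words $sb\notin U^g$ with $s\in U^g$ and $b\in J$ have the label $c$. All other words have the label $\bot$.

Put $o(\eps)=\alpha$ and $o(b_1\cdots b_n)=g(b_n)$. Induction on $o(s)$ shows that $t^g_s\in\Wf$ for all $s\in U^g$. In particular $t^g\in\Wf$, and $t^g\in W$ if $g\in V$.

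If $g$ is surjective, then $t^g_s\notin\Wf_\beta$ whenever $s\in U^g$ and $\beta\leq o(s)$. This follows by induction on $\beta$: for $\beta=\gamma+1$ choose $b$ with $g(b)=\gamma$, and use that $sb\in U^g$ and $t^g_{sb}\notin\Wf_\gamma$. So in this case $t^g\notin\Wf_\alpha$.

(2) This step takes place in $V$. Let $\mathbb P$ be the set of partial functions $J\rightharpoonup\alpha$ with fewer than $\nu$ elements. For $\rho\in\mathbb P$ put
$$
W_\rho=\{t^g: g\in\alpha^J\text{ extends }\rho\}.
$$
This is a nonempty subset of $W$, and it shrinks when $\rho$ is extended.

Fix a pair $(\Sigma',f)$ as above. Say that $\rho$ \emph{decides} a word $s\in S'$ \emph{with value} $l\in L'$ if $f(w)(s)=l$ for all $w\in W_\rho$. Let $D(\Sigma',f)$ consist of all $\rho$ satisfying one of the following conditions.
\begin{enumerate}
\item[(i)] Some word is decided by no extension of $\rho$.
\item[(ii)] There is a set $S_0\subseteq S'$ containing $\eps$ such that $\rho$ decides every $s\in S_0$, say with value $u(s)$, and such that $sb\in S_0$ whenever $s\in S_0$, $u(s)\in A'$ and $b\in B'_{u(s)}$.
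\end{enumerate}
This set is dense, that is, it contains an extension of every $\rho_0\in\mathbb P$. Indeed, suppose that no extension of $\rho_0$ satisfies (i). Then every extension of $\rho_0$ can be extended so as to decide any given word. Since $\mathbb P$ is closed under unions of chains shorter than $\nu$, the same holds for any given set of fewer than $\nu$ words. Put $K_0=\{\eps\}$. Given $\rho_n$ and $K_n$, let $\rho_{n+1}\supseteq\rho_n$ decide all $s\in K_n$, with values $u(s)$, and put
$$
K_{n+1}=\{sb: s\in K_n,\ u(s)\in A',\ b\in B'_{u(s)}\}.
$$
These sets have fewer than $\nu$ elements because $\nu$ is regular and $\Sigma'$ is $\nu$-ary. As $\ca\neq\emptyset$, we have $\nu>\omega$. So $\bigcup_n\rho_n$ lies in $\mathbb P$, and it satisfies (ii) with $S_0=\bigcup_nK_n$.

The sets $\{\rho:b\in\operatorname{dom}\rho\}$ for $b\in J$ are dense as well. So are the sets $\{\rho:\beta\in\operatorname{ran}\rho\}$ for $\beta<\alpha$, since no $\rho$ is total.

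(3) In $V[G]$ we have listed only countably many dense sets. So there is, in $V[G]$, an increasing sequence $H$ in $\mathbb P$ meeting all of them. Its union is a surjection $g\colon J\to\alpha$. Let $p$ be the point $\{W_\rho:\rho\in H\}$, and let $x\in W_p$ be its generic element, see Remark~\ref{points}(3). The label $t^g(s)$ depends on finitely many values of $g$ only. Hence $w(s)=t^g(s)$ for all $w\in W_\rho$ if $\rho\in H$ is large enough. This proves $\st(x)=t^g$, which lies in $\Wf\setminus\Wf_\alpha$ by (1).

It remains to prove that $p$ is $\ca$-tame. Let $\Sigma'\in\ca$ and $y\in\Lambda'_p$, and suppose that $t=\st(y)$ is a tree. Write $y=f(x)$ with $f\colon W\to\Lambda'$ in $V$, and choose $\rho\in H\cap D(\Sigma',f)$. Every word $s$ is decided with value $t(s)$ by all sufficiently large members of $H$. So $\rho$ does not satisfy (i). Hence it satisfies (ii), and $t$ agrees with $u$ on $S_0$. By induction on length, all nodes of $t$ lie in $S_0$. Thus $t$ is the extension of $u$ by $\bot$, and it lies in $V$.
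\end{proof}

Recall that the \emph{initial chain} is given by $X_0=0$, $X_{\alpha+1}=F_\Sigma X_\alpha$ and colimits at limit ordinals. It \emph{converges} if some connecting morphism $X_\alpha\to X_{\alpha+1}$ is invertible.

\begin{theorem}\label{chain}
If $\Sigma$ is not finitary, then the initial chain of $F_\Sigma$ does not converge in $\ce_\kappa$, and $T$ has a proper class of subobjects.
\end{theorem}

\begin{proof}
(1) No homomorphism $h\colon X\to T$ factorizes through any $[\Wf_\alpha]$. Indeed, apply Lemma~\ref{generic} with $\nu=\omega$ in an extension where both $\mu$ and $\alpha$ are countable. By Lemma~\ref{recursion}, the tree $\st(x)\notin\Wf_\alpha$ is a value of $h\cdot e$.

(2) The algebra $T$ determines a cocone $h_\alpha\colon X_\alpha\to T$ of the initial chain with $h_{\alpha+1}=\tau\cdot F_\Sigma h_\alpha$. Each $h_\alpha$ factorizes through $[\Wf_\alpha]$. This follows by induction, using Lemma~\ref{coded} at successors and the universal property of the colimit at $0$ and at limits. If the chain converged at $\alpha$, then $X_\alpha$ would be an algebra and $h_\alpha$ a homomorphism, contrary to (1).

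(3) If $[\Wf_\alpha]=[\Wf_{\alpha+1}]$, this is a subalgebra of $T$ by Lemma~\ref{coded}, again contrary to (1). So the subobjects $[\Wf_\alpha]$ are strictly increasing.
\end{proof}

\section{W-types of large arity do not exist}\label{last}

As Theorem~\ref{exist} shows, divergence of the initial chain does not exclude an initial algebra. The obstruction comes from two further facts. Well-foundedness is an intersection of coded classes closed under the operations, and the values of a single morphism at tame points form an analytic set.

\begin{lemma}\label{upper}
If $X$ is an initial algebra, then the homomorphism $h\colon X\to T$ takes values in $\Wf$.
\end{lemma}

\begin{proof}
For every ordinal $\alpha$ consider the coded class
$$
C_\alpha=\Wf_\alpha\cup\{t: t_s\in\Wf_{\alpha+1}\setminus\Wf_\alpha\text{ for some }s\in S\}.
$$
We have $\Theta C_\alpha\subseteq C_\alpha$ in every generic extension. Indeed, let $t=\sn_a(t^b)$ with all $t^b\in C_\alpha$. If some $t^b$ lies in the second set of the union, so does $t$. Otherwise all $t^b$ lie in $\Wf_\alpha$, hence $t\in\Wf_{\alpha+1}$. Then either $t\in\Wf_\alpha$, or $t$ lies in the second set with $s=\eps$.

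By Lemma~\ref{coded}, $[C_\alpha]$ is a subalgebra of $T$. By initiality $h$ factorizes through it. So every value $t$ of $h$, in any generic extension, lies in $C_\alpha$ for all $\alpha$. Given $t$, choose $\alpha$ so large that each $t_s$ lying in $\Wf$ lies in $\Wf_\alpha$. Then $t\in C_\alpha$ implies $t\in\Wf_\alpha$.
\end{proof}

In an extension where $S$ and $L$ are countable, the labellings form a Polish space, a countable power of the discrete space $L$. We use the following classical results there.

\begin{remark}\label{classical}
(1) If a structure for a countable language satisfies a formula of $\mathcal L_{\omega_1\omega}$ at a given element, then so does some countable substructure containing that element \cite{Kei}.

(2) Countable structures for a countable language are coded by the elements of a standard Borel space, and satisfaction of a formula of $\mathcal L_{\omega_1\omega}$ is a Borel condition on the codes \cite[16.C]{Kec}.

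(3) The ranks of the members of an analytic set of well-founded trees on a countable set have a countable upper bound \cite[31.2]{Kec}. Passing from a labelling to its set of nodes is continuous. Hence every analytic subset of $\Wf$ is contained in $\Wf_\alpha$ for some countable $\alpha$.
\end{remark}

\begin{lemma}\label{analytic}
Let $q\colon Q\to T$ be a morphism with $Q\in\ck_\kappa$. Let $\ca$ be the set of signatures for which {\rm(E5)} is used in the code of $Q$. There is a cardinal $\mu$ such that, in every generic extension in which $\mu$ is countable, $S$ and $L$ are countable and the set
$$
Z=\{q(x): p\text{ is an $\ca$-tame point of that extension and }x\in Q_p\}
$$
is analytic.
\end{lemma}

\begin{proof}
Choose functions representing the components $q^s$. Let $\lambda>\omega$ be a limit ordinal such that $V_\lambda$ contains this family, $\Sigma$, $\ca$, and the code of $Q$ with all sets and functions occurring in it. Let $\mu$ be the cardinality of $V_\lambda$. We work in an extension where $\mu$ is countable; the symbol $V_\lambda$ keeps its meaning from the ground model.

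The category $\cs$ of Remark~\ref{points}(4) is now countable. Functors $M\colon\cs\to\Set$ are structures for a countable language, with a sort for every object and a unary operation for every morphism. Countably many first-order sentences express that $M$ is a functor, preserves finite limits and satisfies $M\emptyset=\emptyset$. By Remark~\ref{points}(4), the models of these sentences are, up to isomorphism, precisely the restrictions of the functors $(-)_p$.

Let $\Sigma'\in\ca$, and let $y$ be a variable of sort $\Lambda'$. Each condition $y(s)=l$ is a first-order formula. Consequently, the statement that $\st(y)$ is defined and is a tree is a formula of $\mathcal L_{\omega_1\omega}$, and so is the statement $\st(y)=u$ for a fixed $u\in\Lambda'$. The sets $\ca$ and $\Lambda'$ are countable. So $\ca$-tameness is expressed by a sentence of $\mathcal L_{\omega_1\omega}$.

At an $\ca$-tame point, the condition $\st(y)\in\Wf'$ of (E5) is equivalent to the countable disjunction
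$$
\bigvee_{u\in W'}\st(y)=u,
$$
because members of $\Wf'$ are trees and $\Wf'\cap V=W'$. The rules (E1), (E2) and (E4) are first-order, and all unions (E3) in the code of $Q$ are now countable. By induction on the code we obtain a formula $\varphi(x)$ of $\mathcal L_{\omega_1\omega}$ which defines $Q_p$ at every $\ca$-tame point.

Let $\psi(x)$ be the conjunction of $\varphi(x)$ with all the sentences above. A labelling $t$ lies in $Z$ iff there are a structure $M$ and an element $x$ such that $M$ satisfies $\psi(x)$ and the formulas $q^s(x)=t(s)$ for all $s\in S$. By Remark~\ref{classical}(1) we can require $M$ to be countable. By Remark~\ref{classical}(2), $Z$ is then a projection of a Borel set.
\end{proof}

\begin{theorem}\label{nonexist}
If $\Sigma$ is not $\kappa$-ary, then $F_\Sigma$ has no initial algebra in $\ce_\kappa$.
\end{theorem}

\begin{proof}
The hypothesis implies that $\kappa\neq\infty$. Suppose that $X$ is an initial algebra. Let $h\colon X\to T$ be the homomorphism, choose a cover $e\colon Q\to X$ with $Q\in\ck_\kappa$, and put $q=h\cdot e$. The set $\ca$ of Lemma~\ref{analytic} consists of $\kappa$-ary signatures and is empty if $\kappa=\omega$. So Lemma~\ref{generic} applies to it with $\nu=\kappa$. Pass to a generic extension in which the cardinals given by both lemmas are countable.

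There the set $Z$ is analytic by Lemma~\ref{analytic}, and it is contained in $\Wf$ by Lemma~\ref{upper}. By Remark~\ref{classical}(3) we have $Z\subseteq\Wf_\alpha$ for some countable $\alpha$. Lemma~\ref{generic} provides, in the same extension, an $\ca$-tame point $p$ and $x\in W_p$ with $\st(x)\in\Wf\setminus\Wf_\alpha$. By Lemma~\ref{recursion} we have $r(x)\in Q_p$ and $q(r(x))=\st(x)$. Thus $\st(x)\in Z$, a contradiction.
\end{proof}

The Main Theorem follows from Theorems \ref{known}(1), \ref{pretopos}, \ref{exist}, \ref{chain} and~\ref{nonexist}.

\begin{corollary}
The bicomplete $\Pi$-pretopos $\ce_\omega$ has a natural numbers object and all M-types, but no object of Brouwer ordinals. Its endofunctor $X\mapsto X^{\N}$ has no free algebra on the terminal object.
\end{corollary}

For the M-types see Corollary~\ref{mtypes}. A free algebra on $1$ would be an initial algebra of $X\mapsto1+X^{\N}$.

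\begin{remark}
A \emph{strong predicative topos} is a locally cartesian closed pretopos with W-types satisfying the Strong Axiom of Multiple Choice. That axiom holds whenever there are enough projectives and they are closed under pullbacks \cite[Section~3]{B2}. So the existence of W-types does not follow from the remaining axioms of a strong predicative topos, even in the presence of all small limits and colimits.
\end{remark}

Finally, the regularity of $\kappa$ in the Main Theorem is necessary.

\begin{prop}
Let $\kappa$ be a singular cardinal, and let $\ce$ be a complete, cocomplete and locally small category. If $F_\Sigma$ has an initial algebra in $\ce$ for all $\kappa$-ary signatures with a constant, then the same holds for all $\kappa^+$-ary signatures with a constant.
\end{prop}

\begin{proof}
Let $\Sigma$ be $\kappa^+$-ary with a constant $c$. Partition each $B_a$ into nonempty sets $B_{a,i}$ $(i\in I_a)$, where $I_a$ and all $B_{a,i}$ have fewer than $\kappa$ elements. Let $\Sigma'$ have the symbols $a$ with the argument sets $I_a$ and the symbols $(a,i)$ with the argument sets $B_{a,i}$. It is $\kappa$-ary and has the constant $c$. Every $\Sigma'$-algebra becomes a $\Sigma$-algebra if we substitute the operations $(a,i)$ into the operation $a$, and homomorphisms remain homomorphisms.

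Given a $\Sigma$-algebra $(X,\xi)$, we make $Y=X\times\prod_{a,i}X^{B_{a,i}}$ a $\Sigma'$-algebra. The operation $(a,i)$ places the first components of its arguments into the factor $X^{B_{a,i}}$. The operation $a$ takes, for each $i\in I_a$, the $(a,i)$-component of its $i$-th argument, applies $\xi_a$ to the resulting $B_a$-tuple, and places the result into the first factor. All components not yet specified are filled with $\xi_c$. The first projection $Y\to X$ is then a $\Sigma$-homomorphism. Hence the initial $\Sigma'$-algebra is a weakly initial $\Sigma$-algebra, and Remark~\ref{freyd} applies.
\end{proof}

Theorem~\ref{exist} concerns only the polynomial functors given by signatures. This leaves the following question.

\begin{problem}
Does every polynomial endofunctor of $\ce_\infty$ have an initial algebra?
\end{problem}

\begin{thebibliography}{99}

\bibitem{AAG} M.~Abbott, T.~Altenkirch and N.~Ghani, Containers: constructing strictly positive types, Theoret. Comput. Sci. 342 (2005), 3--27.

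\bibitem{A} J.~Ad\'amek, Free algebras and automata realizations in the language of categories, Comment. Math. Univ. Carolin. 15 (1974), 589--602.

\bibitem{AMM} J.~Ad\'amek, S.~Milius and L.~S.~Moss, Initial algebras without iteration, CALCO 2021, LIPIcs 211; arXiv:2104.09837.

\bibitem{AR} J.~Ad\'amek and J.~Rosick\'y, How nice are free completions of categories?, Topology Appl. 273 (2020).

\bibitem{B1} B.~van den Berg, Inductive types and exact completion, Ann. Pure Appl. Logic 134 (2005), 95--121.

\bibitem{B2} B.~van den Berg, Predicative toposes, arXiv:1207.0959.

\bibitem{B3} B.~van den Berg, Initial algebras from constructive ordinals, arXiv:2607.25460.

\bibitem{BD} B.~van den Berg and F.~De Marchi, Non-well-founded trees in categories, Ann. Pure Appl. Logic 146 (2007), 40--59; arXiv:math/0409158.

\bibitem{Bl} A.~Blass, Two closed categories of filters, Fund. Math. 94 (1977), 129--143.

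\bibitem{C} A.~Carboni, Some free constructions in realizability and proof theory, J. Pure Appl. Algebra 103 (1995), 117--148.

\bibitem{CC} A.~Carboni and R.~Celia Magno, The free exact category on a left exact one, J. Austral. Math. Soc. Ser. A 33 (1982), 295--301.

\bibitem{CR} A.~Carboni and G.~Rosolini, Locally cartesian closed exact completions, J. Pure Appl. Algebra 154 (2000), 103--116.

\bibitem{E} J.~Emmenegger, On the local cartesian closure of exact completions, arXiv:1804.08585.

\bibitem{Kec} A.~S.~Kechris, Classical Descriptive Set Theory, Springer, 1995.

\bibitem{Kei} H.~J.~Keisler, Model Theory for Infinitary Logic, North-Holland, 1971.

\bibitem{L} E.~G.~K.~L\'opez-Escobar, On defining well-orderings, Fund. Math. 59 (1966), 13--21.

\bibitem{ML} S.~Mac Lane, Categories for the Working Mathematician, 2nd ed., Springer, 1998.

\bibitem{M} I.~Moerdijk, A model for intuitionistic non-standard arithmetic, Ann. Pure Appl. Logic 73 (1995), 37--51.

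\bibitem{MP} I.~Moerdijk and E.~Palmgren, Wellfounded trees in categories, Ann. Pure Appl. Logic 104 (2000), 189--218.

\bibitem{R} J.~Rosick\'y, Cartesian closed exact completions, J. Pure Appl. Algebra 142 (1999), 261--270.

\bibitem{TAKR} V.~Trnkov\'a, J.~Ad\'amek, V.~Koubek and J.~Reiterman, Free algebras, input processes and free monads, Comment. Math. Univ. Carolin. 16 (1975), 339--351.

\end{thebibliography}

\end{document}
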